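\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Estimates involving the curvature of level sets]
{Estimates controlling a solution by the curvature of its level sets and an application to stable solutions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $C^1$ nonlinearity $f$, a bounded stable solution of $-\Delta u=f(u)$ in $\R^3$ is one-dimensional unless the total curvature of its level sets in $B_R$ grows faster than $\exp((\log R)^\gamma)$ for all $\gamma<1/2$. No assumption is made on the sign or the zeros of $f$, nor on the energy of $u$. As a consequence, one-dimensional symmetry holds when the Dirichlet energy in $B_R$ is at most $R^2\exp((\log R)^\gamma)$. The linear Liouville theorem used so far for general nonlinearities already fails at the rate $R^2(\log R)^{1+\ep}$. The proof is quantitative and does not compare $u$ with any one-dimensional profile. The classification with no growth condition remains open.
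\end{abstract}

\maketitle

\section{Introduction}

The interior regularity theorem of Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS}, and the estimates of Cabr\'e~\cite{C} which make its proof quantitative, show that stability controls a solution regardless of the shape of a nonnegative nonlinearity. Here we study the global version of this principle, for the equation
\begin{equation}\label{eq:PDE}
-\Delta u=f(u)\qquad\text{in }\R^n
\end{equation}
with an arbitrary $f\in C^1(\R)$. A solution is {\it stable} if
\begin{equation}\label{stab}
\int_{\R^n} f'(u)\xi^2\,dx\le\int_{\R^n}|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in C^1_c(\R^n),
\end{equation}
and it is {\it one-dimensional} if it is a function of $x\cdot e$ for some unit vector $e$.

In low dimensions, all bounded stable solutions are expected to be one-dimensional. This is known as Dancer's conjecture~\cite{D,LWWW} and, for the Allen--Cahn equation, as the stable De Giorgi conjecture. For general $f$ it is known only when $n\le2$; see \cite{GG,AC,AAC}. For $f\ge0$ and $n\le10$, Dupaigne and Farina~\cite{DF} proved it by building on~\cite{CFRS}, and some sign-changing nonlinearities are treated in~\cite{LWWW}. For the Allen--Cahn equation it was proved in 2026, in $\R^3$ by Chan, Fern\'andez-Real, Figalli, Florit-Simon, and Serra~\cite{CFFFS} and by Liu, Luo, Wang, Wei, Wei, and Wu~\cite{LLWWWW}, and up to $\R^7$ in~\cite{O}. See \cite{FMI} for other double-well potentials. These recent proofs describe the solution as a union of layers modeled on a heteroclinic profile. No such description is available for a general $f$, which may have infinitely many degenerate zeros, and hence layers of arbitrarily small amplitude and large width.

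For general $f$ and $n=3$, the known criterion comes from the linear Liouville theorem of Berestycki, Caffarelli, and Nirenberg~\cite{BCN}. As shown in \cite{AC,AAC}, it gives one-dimensional symmetry if $\int_{B_R}|\nabla u|^2\,dx\le CR^2$. Moschini~\cite{Mos} relaxed this to a family of rates that includes $R^2\log R$, and Villegas~\cite{V} found the exact limit of the linear theorem. In particular, it is false for the rate $R^2(\log R)^{1+\ep}$.

Our main result passes this limit, and replaces the energy by the quantity
$$
\J^2:=|D^2u|^2-\big|\nabla|\nabla u|\big|^2\ \text{ in }\{\nabla u\ne0\},\qquad \J:=0\ \text{ in }\{\nabla u=0\}
$$
of Sternberg and Zumbrun~\cite{SZ}. We call the integral of $\J^2$ the {\it total curvature}.

\begin{theorem}\label{thm:main}
Let $u\in C^2(\R^3)$ be a bounded stable solution of $-\Delta u=f(u)$ in $\R^3$, for some $f\in C^1(\R)$. Assume that, for some $\gamma\in(0,1/2)$ and along some sequence of radii $R\to\infty$, either
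\begin{equation}\label{hyp-curv}
\int_{B_R}\J^2\,dx\le\exp\big((\log R)^\gamma\big)
\end{equation}
or
\begin{equation}\label{hyp-energy}
\int_{B_R}|\nabla u|^2\,dx\le R^2\exp\big((\log R)^\gamma\big).
\end{equation}

Then, $u$ is one-dimensional.
\end{theorem}

By stability, \eqref{hyp-energy} implies \eqref{hyp-curv} with a slightly larger $\gamma$. Condition \eqref{hyp-curv}, instead, does not mention the energy, for which the trivial bound is $CR^3$. To our knowledge, for general $f$ the theorem is new even when the total curvature in $\R^3$ is finite. Stability cannot be dropped, as the ground state of $-\Delta u=u^3-u$ shows.

\begin{remark}\label{rk:short}
Theorem \ref{thm:main} falls short of the full conjecture in $\R^3$. Every bounded stable solution satisfies $\int_{B_R}\J^2\,dx\le CR$, and we do not exclude the growth rates between \eqref{hyp-curv} and this one.
\end{remark}

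The proof combines three estimates. Only the last one uses stability.

The first, Proposition~\ref{prop:energy}, controls the energy by the curvature. This cannot be done in a whole ball: a periodic one-dimensional solution has energy of order $R^3$ and $\J\equiv0$. We therefore count the large and almost flat pieces of level sets, with alternating orientations, that separate a point from the origin. The region where this number is at most $j$ has energy at most $CR^2(j+1)$, plus a curvature term. Moreover, the unit normal must turn by almost $\pi$ between two such pieces. Thus, the region can be cut off by a function of the normal, at a cost that is a small fraction of the curvature. The separation of neighboring layers is also central in \cite{WW,CFFFS}, where it relies on the expansion of the solution around the heteroclinic.

The second estimate controls the tilt of the level sets by their curvature, and holds for all functions. Throughout the paper we write
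$$
w=|\nabla u|\qquad\text{and}\qquad\nu=\nabla u/w\ \text{ in }\{w>0\}.
$$
Given a positive Lipschitz weight $\eta$, we set
\begin{equation}\label{notation}
dm=w^2\eta^2\,dx,\quad\ \Theta(\rho)=\frac{m(B_\rho)}{\rho^2},\quad\ \D(E)=\int_E\big(\J^2\eta^2+w^2|\nabla\eta|^2\big)\,dx.
\end{equation}

\begin{theorem}\label{thm:tilt}
Let $\rho>0$, $\Lambda\ge4$, $u\in C^2(\overline B_{4\Lambda\rho})$, and let $\eta$ be positive and Lipschitz in $\overline B_{4\Lambda\rho}\subset\R^3$.

Then, there is a unit vector $e$ such that
\begin{equation}\label{tilt}
\frac1{\rho^2}\int_{B_{2\rho}\setminus B_\rho}|\nu\times e|^2\,dm\le C\log\Lambda\ \D(B_{4\Lambda\rho}\setminus B_{\rho/2})+C\Lambda^{-\alpha}\,\Theta(2\rho),
\end{equation}
where $\alpha>0$ and $C$ are absolute constants.
\end{theorem}

This is a Poincar\'e inequality for $\pm\nu$, with a weight $w^2$ that may vanish on sets which disconnect the annulus. It holds because level sets cannot cross.

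The third estimate, Lemma~\ref{lem:tangential}, bounds the curvature of a stable solution by its tilt. It is a variant of the tangential stability inequality of Florit-Simon and Serra~\cite{FS}. A logarithmic cut-off over $T$ scales bounds the curvature by $T^{-1}$ times the energy density. By alternating the second and third estimates we improve this factor to almost $T^{-2}$. Since the first estimate loses a factor $\log R$, the curvature is halved every $(\log R)^{\tau}$ scales, for any $\tau>1/2$. This explains the restriction $\gamma<1/2$.

\bigskip

\noindent
{\bf Plan of the paper.} Section~2 contains the energy estimate, and Section~3 the proof of Theorem~\ref{thm:tilt}. In Section~4 we use stability and prove Theorem~\ref{thm:main}. Two elementary facts are proved in the Appendices.

\section{The curvature controls the energy between sheets}
\label{sect:energy}

In this section $u$ is a bounded solution of \eqref{eq:PDE} in $\R^3$, not necessarily stable. By elliptic estimates, $|u|$, $|\nabla u|$, and $|D^2u|$ are bounded by some $M\ge1$. Constants $c$ and $C$ are positive and depend only on $M$.

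For any $C^2$ function, the symmetry of the Hessian gives, in $\{w>0\}$,
\begin{equation}\label{basic}
\J=w|D\nu|\qquad\text{and}\qquad\nabla w=(\partial_\nu w)\,\nu+w\,\partial_\nu\nu.
\end{equation}
Hence, along a level set, the derivatives of both $\nu$ and $\log w$ are bounded by $|D\nu|$.

We fix $R\ge3$ and $c_0=10^{-3}$. For $1\le r\le R$, an {\it $r$-sheet with direction $e\in S^2$} is a $C^1$ graph
$$
\Gamma=\{v+h(v)e\ :\ v\in e^\perp,\ |v|<100r\}
$$
which meets $B_r$, on which $u$ is constant, and on which $w\ge1/R$ and $|\nu-e|\le c_0$. Then $|\nabla h|\le2c_0$ and $|h|\le5r/4$. If $1\le r'\le r$ and $\Gamma$ meets $B_{r'}$, its restriction to $|v|<100r'$ is an $r'$-sheet.

\begin{lemma}\label{lem:sheets}
For each $r\in[1,R]$ there are orthonormal coordinates $x=(y,z)\in\R^2\times\R$ with the following properties. On each $r$-sheet we have $|\nu-se_3|\le1/30$ for some sign $s=\pm1$. The part of the sheet in $\{|y|<10r\}$ is a graph $z=k(y)$ over the whole disc, with $|k|\le2r$. Two of these graphs are either equal or disjoint, and $|k(0)-\tilde k(0)|\ge1/(MR)$ if their signs are opposite.
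\end{lemma}

\begin{proof}
In $B_{100r}$, a sheet $\Gamma$ is the zero set of $g(x)=x\cdot e-h(x-(x\cdot e)e)$. Let $\tilde\Gamma$ be another sheet, and choose a unit vector $v\perp\tilde e$ with $v\cdot e=|e\times\tilde e|$. On the curve $tv+\tilde h(tv)\tilde e$, $|t|\le90r$, the function $g$ differs from $t|e\times\tilde e|$ by at most $5r/2$. If $|e\times\tilde e|>1/36$, then $g$ changes sign on this curve and the sheets meet. But this forces $|e-\tilde e|\le2c_0$. Thus $|e\times\tilde e|\le1/36$.

Let $e_3$ be the direction of one $r$-sheet (or any direction, if there is none). The bound on $\nu$ follows. For $|y|<10r$ and $|z|\le10r$ we have $|\partial_zg|\ge0.99$ and $|g(y,0)|\le1.6r$, while $\Gamma$ has no points with $|y|<10r$ and $|z|>10r$. This gives the function $k$. By the implicit function theorem, the set $\{k=\tilde k\}$ is open, as well as closed. Finally, if the signs are opposite, the values of $\partial_zu$ at $(0,k(0))$ and $(0,\tilde k(0))$ differ by at least $1/R$.
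\end{proof}

We call these graphs {\it $r$-graphs}. They are totally ordered, and split into finitely many {\it blocks}, that is, maximal order intervals of graphs with the same sign. We select one graph in each block. This gives $k_1<\dots<k_J$ (possibly $J=0$), with alternating signs $s_1,\dots,s_J$. For $x\in B_r$, let $N_r(x)$ be the number of selected graphs that have $0$ and $x$ strictly on opposite sides.

\begin{lemma}\label{lem:index}
Let $1\le r'\le r\le R$.
\begin{enumerate}
\item[(i)] The set $\{x\in B_r:N_r(x)\le j\}$ intersects each vertical line in an interval. The $r$-graphs that meet this set belong to at most $2j+3$ blocks.
\item[(ii)] $N_r$ is constant along every path in $B_r$ on which $u$ is constant.
\item[(iii)] $N_r\le N_{r'}+2$ in $B_{r'}$.
\item[(iv)] Given $T\ge1$, there is a Lipschitz function $\eta_r:\overline B_r\to(0,1]$ with
\begin{equation}\label{weight}
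c\,e^{-N_r/T}\le\eta_r\le C e^{-N_r/T}\quad\text{in }B_r
\end{equation}
and such that, for some function $\omega\ge0$,
\begin{equation}\label{leak}
w^2|\nabla\eta_r|^2\le T^{-2}\big(\J^2\eta_r^2+\omega\big)\ \text{ a.e.\ in }B_r,\qquad\int_{B_r}\omega\,dx\le T^{-1}.
\end{equation}
\end{enumerate}
In particular, $\eta_{r'}\le C\eta_r$ in $B_{r'}$.
\end{lemma}

\begin{proof}
(i) Along a vertical line, $N_r$ is first nonincreasing and then nondecreasing. Among the blocks whose selected graph lies above $0$, only the lowest $j+1$ can meet the set. The same holds below $0$, and at most one selected graph contains $0$.

(ii) Near a point of an $r$-graph, the level set of $u$ coincides with the graph. Hence the path is either contained in the graph or disjoint from it.

(iii) Let $x\in B_{r'}$ and $N=N_r(x)\ge3$. The $N$ graphs that separate $0$ from $x$ meet the segment $[0,x]$, and so they define $r'$-graphs. The vertical direction $e_3'$ at scale $r'$ then satisfies $|e_3'-e_3|\le1/15$, up to a change of sign that does not affect $N_{r'}$. Therefore each function $z-k_i(y)$ increases in the direction $e_3'$. It follows that a point of $B_{r'}$ is above one of the $N$ graphs in the first coordinates if and only if it is so in the second ones. Thus, the $N$ graphs keep their order and their alternating signs at scale $r'$, and they still separate $0$ from $x$. The $N-2$ middle ones belong to different blocks, all of which lie between the first graph and the last one. Hence $N_{r'}(x)\ge N-2$.

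(iv) If $J=0$, take $\eta_r=1$. Otherwise, choose $\lambda\in(0,1/R)$ so small that $\omega:=M^2\mathbf 1_{\{0<w\le\lambda\}}$ has integral at most $1/T$ in $B_r$. Let $H(t)=\min\{1,(t+1/2)^+\}$ and
$$
\theta:=i+H\Big(-\frac{s_i\,\partial_zu}{\max\{w,\lambda\}}\Big)\qquad\text{where }k_i(y)\le z\le k_{i+1}(y).
$$
Set $\theta=1$ below $k_1$ and $\theta=J$ above $k_J$. Since the signs alternate, the definitions agree on the selected graphs, and $\theta$ is Lipschitz. It satisfies $w^2|\nabla\theta|^2\le\J^2+\omega$ a.e., and $|\theta-\theta(0)|$ differs from $N_r$ by at most $3$. We take $\eta_r=\exp(-|\theta-\theta(0)|/T)$.
\end{proof}

Next we bound the energy of the points that do not lie on a sheet.

\begin{lemma}\label{lem:most}
Let $1\le r\le R$. There is a Borel set $G\subset B_r$, made of points that lie on $r$-sheets, with the following property. Let $E\subset B_r$ and $E'$ be Borel sets, and assume that $E'$ contains every path in $B_{200r}$ which starts in $E$ and on which $u$ is constant. Then,
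$$
\int_{E\setminus G}w^2\,dx\le Cr^2\Big(1+\log R\int_{E'}\J^2\,dx\Big).
$$
\end{lemma}

\begin{proof}
The points with $w\le r^{-1/2}$ contribute at most $Cr^2$. The rest of $B_r$ is covered by the sets
$$
O_e=\{x\in B_r\ :\ w>r^{-1/2},\ |\nu-e|<c_0/2\},
$$
where $e$ ranges over a fixed finite set of directions. Fix one of them. For $v\in e^\perp$, consider in $\{\partial_eu>0\}$ the $C^1$ vector field $V=v-(\partial_vu/\partial_eu)\,e$, and let $\Psi_v$ be its flow at time one. The flow at time $t$ is $\Psi_{tv}$. Since $V\cdot\nabla u=0$ and $\dv(\partial_eu\,V)=0$, the map $\Psi_v$ preserves both $u$ and the measure $\partial_eu\,dx$.

For $x\in O_e$, let $\rho_e(x)$ be the supremum of those $\rho\le102r$ such that, for all $|v|\le\rho$, the point $\Psi_v(x)$ is defined and satisfies
\begin{equation}\label{clean}
|\nu(\Psi_v(x))-e|<c_0,\qquad|\log w(\Psi_v(x))-\log w(x)|<1/2.
\end{equation}
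The function $\rho_e$ is positive and lower semicontinuous. The points $\Psi_v(x)$ with $|v|<\rho_e(x)$ form a $C^1$ graph in the direction $e$, contained in $B_{200r}$ and in a level set. If $\rho_e(x)=102r$, this graph contains an $r$-sheet through $x$. We let $G$ be the set of points at which this happens for some $e$.

Assume that $\rho_e(x)<102r$. Then $g(v):=(\nu,\log w)(\Psi_v(x))$ has oscillation at least $c_0/2$ in the disc $\{|v|<\rho_e(x)\}$, since otherwise the trajectories could be continued while keeping \eqref{clean}. By \eqref{basic}, $|Dg|\le C|D\nu|(\Psi_v(x))\le CR$. Hence Lemma~\ref{lem:BG} and \eqref{clean} give
$$
w(x)^2\le C\log R\int_{\{|v|<\rho_e(x)\}}\J^2(\Psi_v(x))\,dv.
$$
We integrate over $x\in(E\cap O_e)\setminus G$ and exchange the integrals. For fixed $v$, the map $\Psi_v$ is injective on $\{\rho_e>|v|\}$ and sends the points of $E$ in this set into $E'$. Its Jacobian is $\partial_eu(x)/\partial_eu(\Psi_v(x))\ge c$, by \eqref{clean}. Since $|v|<102r$, the lemma follows.
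\end{proof}

We can now prove the main estimate of this section.

\begin{proposition}\label{prop:energy}
Let $T\ge1$ and $1\le r\le R/200$. Then,
\begin{equation}\label{energy}
\frac1{r^2}\int_{B_r}w^2\eta_r^2\,dx\le C\Big(T+\log R\int_{B_{200r}}\J^2\eta_{200r}^2\,dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
For each integer $j\ge0$, let
$$
U_j=\{x\in B_r:N_r\le j\},\qquad U_j'=\{x\in B_{200r}:N_{200r}\le j+2\}.
$$
We claim that
\begin{equation}\label{slab}
\int_{U_j}w^2\,dx\le Cr^2\Big(j+1+\log R\int_{U_j'}\J^2\,dx\Big).
\end{equation}
Multiplying \eqref{slab} by $T^{-1}e^{-2j/T}$, summing in $j$, and using \eqref{weight}, we obtain \eqref{energy}.

To prove the claim we work in the coordinates of scale $r$. Let $I$ be the intersection of $U_j$ with a vertical line. It is an interval of length at most $2r$. With $G$ as in Lemma~\ref{lem:most}, set
$$
q=\int_Iw^2\,dz,\qquad b=\int_{I\setminus G}w^2\,dz,\qquad a=\int_I\J^2\,dz.
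$$

We first show that, on $I$, $w$ is almost a function of $u$. Let $F'=f$ and consider Modica's function~\cite{Mod}, $P=-F(u)-w^2/2$. By the equation and \eqref{basic},
$$
\nabla P=\Delta u\,\nabla u-D^2u\,\nabla u=w^2\big((\dv\nu)\nu-\partial_\nu\nu\big)\quad\text{in }\{w>0\},
$$
and $\nabla P=0$ elsewhere. Thus $|\nabla P|\le Cw\J$, and the oscillation of $P$ on $I$ is at most $C(qa)^{1/2}$. Let $P_0$ be a value taken by $P$ on $I$, and let $\Phi(t)=\min\{M,\sqrt{2(-F(t)-P_0)^+}\}$. Then
\begin{equation}\label{almost}
|w-\Phi(u)|\le C(qa)^{1/4}\qquad\text{on }I.
\end{equation}

By Lemma~\ref{lem:index}\,(i), we can divide $I$ into at most $2j+3$ intervals $I'$, in each of which all the points of $G$ have the same sign $s$. On $I'$ we have
$$
w^2\le2s\,w\,\partial_zu+3w^2\mathbf 1_{I\setminus G}.
$$
In addition, $\big|\int_{I'}\Phi(u)\,\partial_zu\,dz\big|\le2M^2$, since the integrand is an exact derivative. Adding over the intervals and using \eqref{almost},
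$$
q\le C(j+1)+3b+C(qa)^{1/4}\int_Iw\,dz\le C(j+1)+3b+Cq^{3/4}(r^2a)^{1/4}.
$$
By Young's inequality, $q\le C(j+1+b+r^2a)$.

We integrate this over $|y|<r$. By Lemma~\ref{lem:index}\,(ii) and (iii), we have $U_j\subset U_j'$, and Lemma~\ref{lem:most} applies with $E=U_j$ and $E'=U_j'$. This proves \eqref{slab}.
\end{proof}

\section{The curvature controls the tilt}
\label{sect:tilt}

No equation is used in this section, and all constants are absolute. By approximation, we may assume that the weight $\eta$ is $C^1$. In $\{w>0\}$ we set
$$
\kappa=\big(|D\nu|^2+|\nabla\log\eta|^2\big)^{1/2},\qquad\text{so that}\qquad\D(E)=\int_E\kappa^2\,dm.
$$
By \eqref{basic}, the derivatives of $\nu$, $\log w$, and $\log\eta$ along a level set are bounded by $\kappa$.

Given a point $x_0$, write $y=x-x_0\in\R^3$ and let $X=y-(y\cdot\nu)\nu$ be the tangential part of $y$. Since $\dv X=2-y\cdot\partial_\nu\nu-(y\cdot\nu)\dv\nu$, we have
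\begin{equation}\label{divX}
\dv(w^2\eta^2X)=\big(2+O(|y|\kappa)\big)\,w^2\eta^2.
\end{equation}
Note that $w^2X=w^2y-(y\cdot\nabla u)\nabla u$ is of class $C^1$ everywhere, and that its derivatives vanish on $\{w=0\}$.

To prove Theorem~\ref{thm:tilt}, we follow each level set outwards up to a large sphere, where it is close to a great circle. We then use that two great circles always meet.

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
By scaling we take $\rho=1$. Let
$$
A=(B_2\setminus B_1)\cap\{w>0\}\qquad\text{and}\qquad S=B_{4\Lambda}\setminus B_{1/2}.
$$
We may assume that $m(A)>0$.

\vspace{2mm}\noindent
{\it Step 1: The outward flow.}

The points $0$, $e_1/10$, and $e_2/10$ are not aligned. Hence there is an absolute constant $c_1\in(0,1/2)$ such that, for each $x\in A$, one of these three points can be chosen (measurably) as $x_0$ in such a way that $\beta:=y\cdot\nu/|y|$ satisfies $|\beta|\le1-2c_1$ at $x$.

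Let $x(t)$ be the trajectory of the corresponding field $X$ starting at $x$, and let $K(t)=\int_0^t|y|\kappa$ along it. We stop at the first time $t_*$ when $K=c_1$ or $|y|=3\Lambda$. Up to that time, each of $\nu$, $\log w$, and $\log\eta$ changes by at most $K(t)$. In particular, the trajectory stays away from $\{w=0\}$. We compute
$$
\frac{d}{dt}\log|y|=1-\beta^2,\qquad\Big|\frac{d\beta}{dt}+\beta(1-\beta^2)\Big|\le|y|\kappa.
$$
It follows that $|\beta|\le1-c_1$, and hence $1-\beta^2\ge c_1$. Therefore $x(t)\in S$, $t_*\le C\log\Lambda$, and
\begin{equation}\label{beta}
|\beta(t)|\le e^{-c_1t}+K(t),\qquad\int_0^{t_*}|\beta|\,dt\le C.
\end{equation}
The last bound gives $ce^t\le|x(t)|\le Ce^t$.

By \eqref{divX}, the Jacobian of $x\mapsto x(t)$ with respect to $m$ is comparable to $e^{2t}$ on $\{t_*>t\}$. This map is at most three-to-one, and a given point of $S$ belongs to its image only for $t$ in an interval of bounded length. Thus, for every Borel function $g\ge0$,
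\begin{equation}\label{transport}
\int_A\int_0^{t_*}g(x(t))\,|x(t)|^2\,dt\,dm(x)\le C\int_Sg\,dm.
\end{equation}
Taking $g=\kappa^2$ and using the Cauchy--Schwarz inequality in $t$, we get
\begin{equation}\label{K}
\int_AK(t_*)^2\,dm\le C\log\Lambda\ \D(S).
\end{equation}

\vspace{2mm}\noindent
{\it Step 2: The rotation flow.}

The field $Y=\nu\times x$ is tangent to the level sets and to the spheres centered at $0$. Its flow preserves $w\,dx$, since $\dv(\nabla u\times x)=0$. For $p\in S\cap\{w>0\}$, let $\hat K(p)$ be the time integral of $|p|\kappa$ along the trajectory of $Y$ from $p$, stopped at time $4\pi$ or when the integral reaches $c_1$. Until then, the Jacobian of the flow with respect to $m$ is comparable to $1$. Hence $\int_S\hat K^2|p|^{-2}\,dm(p)\le C\D(S)$, and \eqref{transport} gives
$$
\int_A\int_0^{t_*}\hat K(x(t))^2\,dt\,dm(x)\le C\D(S).
$$

Let $A'=\{x\in A:K(t_*)<c_1\}$. For $x\in A'$ and $s\in[\Lambda,2\Lambda]$, the trajectory $x(t)$ reaches $\partial B_s$. Call $p_s(x)$ the first point where it does. Since its speed is at most $3\Lambda$, we have $\int_\Lambda^{2\Lambda}\hat K(p_s(x))^2\,ds\le3\Lambda\int_0^{t_*}\hat K(x(t))^2\,dt$. We can thus fix one radius $s\in[\Lambda,2\Lambda]$ with
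\begin{equation}\label{Khat}
\int_{A'}\hat K(p_s(x))^2\,dm(x)\le C\D(S).
\end{equation}

\vspace{2mm}\noindent
{\it Step 3: Conclusion.}

Define $\ep(x)=\Lambda^{-c_1}+K(t_*)+\hat K(p_s(x))$ in $A'$, and $\ep(x)=c_1$ in $A\setminus A'$. By \eqref{K} and \eqref{Khat},
\begin{equation}\label{eps}
\int_A\ep^2\,dm\le C\log\Lambda\ \D(S)+C\Lambda^{-2c_1}m(B_2).
\end{equation}
We claim that
\begin{equation}\label{pair}
|\nu(x)\times\nu(\tilde x)|\le C\big(\ep(x)+\ep(\tilde x)\big)\qquad\text{for all }x,\tilde x\in A.
\end{equation}

We may assume that $\ep(x)$ and $\ep(\tilde x)$ are smaller than $c_1$. Let $\mathbf n=\nu(x)$. The trajectory of $Y$ from $p_s(x)$ is defined in $[0,4\pi]$, and $|\nu-\mathbf n|\le\ep(x)$ along it. By \eqref{beta}, $|\mathbf n\cdot p_s(x)|\le Cs\,\ep(x)$. Comparing with the solutions of $\dot p=\mathbf n\times p$, we see that this trajectory, divided by $s$, stays within $C\ep(x)$ of a unit speed parametrization of the great circle orthogonal to $\mathbf n$. The same holds for $\tilde x$.

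If \eqref{pair} failed with a large $C$, the two trajectories would meet, by Lemma~\ref{lem:circles}. Evaluating $\nu$ at a common point, we would get $|\nu(x)-\nu(\tilde x)|\le\ep(x)+\ep(\tilde x)$, a contradiction. This proves the claim.

Finally, choose $\tilde x\in A$ such that $\ep(\tilde x)^2$ does not exceed the $m$-average of $\ep^2$ in $A$, and let $e=\nu(\tilde x)$. Then \eqref{eps} and \eqref{pair} give \eqref{tilt} with $\alpha=2c_1$.
\end{proof}

We will also need to carry a bound on the energy density down to smaller balls. The next lemma is an analogue of Simon's monotonicity formula for surfaces with square integrable mean curvature~\cite{S}.

\begin{lemma}\label{lem:mono}
Let $r\ge2$, $u\in C^2(\overline B_r)$, and let $\eta$ be positive and Lipschitz in $\overline B_r$. Then,
$$
\Theta(\rho)\le C\big(\Theta(r)+\log r\ \D(B_r)\big)\qquad\text{for }1\le\rho\le r.
$$
\end{lemma}

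\begin{proof}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ in $[0,1/2]$ and $\chi=0$ in $[1,\infty)$. Set $\chi_\rho(x)=\chi(|x|/\rho)$ and $V(\rho)=\rho^{-2}\int\chi_\rho\,dm$. With $x_0=0$ we have $x\cdot\nabla\chi_\rho\le X\cdot\nabla\chi_\rho$. Integrating by parts and using \eqref{divX},
\begin{align*}
\rho V'(\rho)&\ge-2V(\rho)-\rho^{-2}\int X\cdot\nabla\chi_\rho\,dm\ge-C\rho^{-2}\int\chi_\rho|x|\kappa\,dm\\
&\ge-CV(\rho)^{1/2}\Big(\rho^{-2}\int_{B_\rho}|x|^2\kappa^2\,dm\Big)^{1/2}.
\end{align*}
Since $\int_0^r\rho^{-3}\int_{B_\rho}|x|^2\kappa^2\,dm\,d\rho\le\D(B_r)$, we deduce that
$$
V(\rho)^{1/2}\le V(r)^{1/2}+C\big(\log r\ \D(B_r)\big)^{1/2}\qquad\text{for }1\le\rho\le r.
$$
To finish, note that $V(r)\le\Theta(r)$, that $\Theta(\rho)\le4V(2\rho)$ if $\rho\le r/2$, and that $\Theta(\rho)\le4\Theta(r)$ otherwise.
\end{proof}

\section{The tilt controls the curvature of a stable solution}
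\label{sect:stable}

From now on, $u$ is a bounded stable solution of \eqref{eq:PDE} in $\R^3$. The first inequality below is that of \cite{SZ}, up to the constant. In the second one, it is essential that the two factors may carry different cut-off functions.

\begin{lemma}\label{lem:tangential}
Let $0\le\psi\le\psi_1$ be Lipschitz functions with compact support, and let $e\in S^2$. Then,
\begin{equation}\label{SZ}
\int\J^2\psi_1^2\,dx\le4\int w^2|\nabla\psi_1|^2\,dx
\end{equation}
and, for an absolute constant $C$,
\begin{equation}\label{tangential}
\int\J^2\psi^2\,dx\le C\Big(\int w^2|\nabla\psi_1|^2\,dx\Big)^{1/2}\Big(\int|\nabla u\times e|^2|\nabla\psi|^2\,dx\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
It is classical that \eqref{stab} yields a positive solution $\varphi\in C^1\cap W^{2,2}_{\rm loc}$ of $\Delta\varphi+f'(u)\varphi=0$ in $\R^3$; see \cite{FCS,GG}. The components of $a=\nabla u/\varphi$ solve $\dv(\varphi^2\nabla a_i)=0$. Testing with $a_i\psi^2$, we obtain
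\begin{equation}\label{cacc}
\int\varphi^2|\nabla a_i|^2\psi^2\,dx\le4\int(\partial_iu)^2|\nabla\psi|^2\,dx,
\end{equation}
and the same holds with $\psi_1$. In $\{w>0\}$ we have $\nu=a/|a|$ and $w=\varphi|a|$. Hence $\J^2=\varphi^2\sum_k|\Pi\,\partial_ka|^2$, where $\Pi$ is the projection onto $\nu^\perp$. This gives \eqref{SZ}.

Take $e=e_3$ and write $a=(a',a_3)$. Since $|\Pi e_3|=|a'|/|a|$,
\begin{equation}\label{split}
\J^2\le2\varphi^2|Da'|^2+2\varphi^2\frac{|a'|^2}{|a|^2}|\nabla a_3|^2,
\end{equation}
where the quotient is taken to be $0$ on $\{a'=0\}$. Call $Q_1$ and $Q_2$ the two integrals on the right-hand side of \eqref{tangential}. By \eqref{cacc},
$$
\int\varphi^2|Da|^2\psi^2\,dx\le4Q_1\qquad\text{and}\qquad\int\varphi^2|Da'|^2\psi^2\,dx\le4Q_2.
$$
Thus, the first term in \eqref{split} contributes at most $C(Q_1Q_2)^{1/2}$.

For the second one, let $g(a)=|a'|\arctan(a_3/|a'|)$, extended by $0$ where $a'=0$. This is a Lipschitz function of $a$, with $|g|\le2|a'|$ and $\partial g/\partial a_3=|a'|^2/|a|^2$. The gradient of $g(a(x))$ vanishes a.e.\ on $\{a'=0\}$. Testing the equation for $a_3$ with $g(a)\psi^2$, we find
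\begin{align*}
\int\varphi^2\frac{|a'|^2}{|a|^2}|\nabla a_3|^2\psi^2\,dx&\le C\int\varphi^2|\nabla a_3|\,\psi\,\big(|Da'|\,\psi+|a'||\nabla\psi|\big)\,dx\\
&\le C(Q_1Q_2)^{1/2}.\qedhere
\end{align*}
\end{proof}

Together with Theorem~\ref{thm:tilt}, this improves on the logarithmic cut-off.

\begin{proposition}\label{prop:decay}
For each $\delta\in(0,1)$ there are an integer $k\ge1$ and a constant $T_0$, depending only on $\delta$, for which the following holds. Let $T\ge T_0$, $L\ge1$, and $r\ge e^{(k+1)T}$. Let $\eta$ be a positive Lipschitz function in $\overline B_r$ satisfying \eqref{leak}, and assume that $\Theta(\rho)\le L$ for all $\rho\in[1,r]$.

Then,
$$
\D\big(B_{re^{-(k+1)T}}\big)\le T^{\delta-2}L.
$$
\end{proposition}

\begin{proof}
For $0\le i\le k$, let $r_i=re^{-(i+1)T}$ and $d_i=\D(B_{r_i})/L+T^{-2}$. By \eqref{leak},
\begin{equation}\label{di}
\D(B_{r_i})\le2\int_{B_{r_i}}\J^2\eta^2\,dx+T^{-3}\qquad\text{and}\qquad\int_{B_{r_i}}w^2|\nabla\eta|^2\,dx\le\frac{2Ld_i}{T}.
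\end{equation}

Let $\zeta_1=\min\{1,T^{-1}\log^+(r/|x|)\}$ and $\psi_1=\zeta_1\eta$. The bound on $\Theta$ gives $\int|\nabla\zeta_1|^2\,dm\le CL/T$. Hence, by \eqref{leak},
$$
\int w^2|\nabla\psi_1|^2\,dx\le\frac{CL}T+\frac2{T^2}\int\J^2\psi_1^2\,dx.
$$
For $T\ge4$, the last term is absorbed by means of \eqref{SZ}. We conclude that
\begin{equation}\label{logcut}
\int w^2|\nabla\psi_1|^2\,dx\le\frac{CL}T\qquad\text{and}\qquad d_0\le\frac CT.
\end{equation}

Now let $\Lambda=T^{3/\alpha}$, with $\alpha$ as in Theorem~\ref{thm:tilt}, and let $i<k$. If $T_0$ is large, $B_{r_i}\setminus B_{r_{i+1}}$ contains at least $cT/\log T$ disjoint annuli of the form $B_{4\Lambda\rho}\setminus B_{\rho/2}$. In one of them, $\D$ is at most $CLd_i\log T/T$. For this $\rho$, Theorem~\ref{thm:tilt} provides $e\in S^2$ with
$$
\frac1{\rho^2}\int_{B_{2\rho}\setminus B_\rho}|\nabla u\times e|^2\eta^2\,dx\le CLd_i\frac{(\log T)^2}T+\frac{CL}{T^3}\le CLd_i\frac{(\log T)^2}T.
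$$
Take $\psi=\zeta\eta$, where $0\le\zeta\le1$ equals $1$ in $B_\rho$, vanishes outside $B_{2\rho}$, and satisfies $|\nabla\zeta|\le1/\rho$. Then $\psi\le\psi_1$. By the previous bound and \eqref{di},
$$
\int|\nabla u\times e|^2|\nabla\psi|^2\,dx\le CLd_i\frac{(\log T)^2}T.
$$
Inserting this and \eqref{logcut} into \eqref{tangential}, and recalling \eqref{di} and that $d_i\ge T^{-2}$, we arrive at
$$
T^2d_{i+1}\le C\log T\,(T^2d_i)^{1/2}.
$$
By induction, $T^2d_k\le(C\log T)^2(CT)^{2^{-k}}$. We choose $k$ with $2^{-k}\le\delta/2$, and then $T_0$ large.
\end{proof}

We have now all the ingredients for our main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{SZ}, $\int_{B_{R/2}}\J^2\,dx\le CR^{-2}\int_{B_R}w^2\,dx$. Thus, after increasing $\gamma$ slightly and changing the sequence of radii, we may assume that \eqref{hyp-curv} holds, with the balls centered at any point that we choose.

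\vspace{2mm}\noindent
{\it Step 1: It suffices to show that $\J\equiv0$.}

Indeed, assume that $\J\equiv0$ and that $u$ is not constant. Then $\nu$ equals a fixed vector $e$ in some open set. For $v\perp e$, the function $\partial_vu$ solves the linearized equation and vanishes in that set. By unique continuation it vanishes in $\R^3$, and $u$ is one-dimensional.

Assume then that $\J>0$ at some point, which we take as the origin. In particular, $w(0)>0$. Fix $\rho_0\in(0,1)$ such that $w>0$ and $|\nu-\nu(0)|\le1/2$ in $B_{\rho_0}$. We will prove that $\J=0$ in $B_{\rho_0}$, which is a contradiction.

Since $\gamma<1/2$, we can choose $\tau$ and $\delta\in(0,1)$ with
$$
\frac12<\tau<1-\gamma\qquad\text{and}\qquad\tau(2-\delta)>1.
$$
Let $k$ be given by Proposition~\ref{prop:decay}. Take a large $R$ for which \eqref{hyp-curv} holds, and let $T=(\log R)^\tau$. With the weights $\eta_r$ of Lemma~\ref{lem:index}, define
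$$
\K(r):=\int_{B_r}\J^2\eta_r^2\,dx\qquad\text{for }1\le r\le R.
$$

\vspace{2mm}\noindent
{\it Step 2: We prove that, if $R$ is large and $e^{(k+2)T}\le r\le R$, then}
\begin{equation}\label{halving}
\K\big(re^{-(k+2)T}\big)\le\frac12\K(r)+CT^{\delta-1}.
\end{equation}

We use the notation \eqref{notation} with $\eta=\eta_{r/200}$. By Proposition~\ref{prop:energy},
$$
\Theta(r/200)\le C\big(T+\log R\ \K(r)\big).
$$
Since $\eta\le C\eta_r$ in $B_{r/200}$, \eqref{leak} gives $\D(B_{r/200})\le C\K(r)+1$. More precisely, the additive constant can be taken to be $T^{-3}$, and $T^{-3}\log R\le1$. Hence, by Lemma~\ref{lem:mono},
$$
\Theta(\rho)\le L:=C\big(T+\log R\ \K(r)\big)\qquad\text{for all }\rho\in[1,r/200].
$$
For $R$ large we have $T\ge T_0$ and $e^T\ge400$. We may thus apply Proposition~\ref{prop:decay} in $B_{r/200}$, and the ball in its conclusion contains $B_{r'}$, where $r'=re^{-(k+2)T}$. Since $\eta_{r'}\le C\eta$ in $B_{r'}$, we obtain
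$$
\K(r')\le CT^{\delta-2}L\le CT^{\delta-1}+C(\log R)^{1-\tau(2-\delta)}\,\K(r).
$$
The last exponent is negative, and \eqref{halving} follows.

\vspace{2mm}\noindent
{\it Step 3: Conclusion.}

Starting from $r=R$, we apply \eqref{halving} a number of times equal to the integer part $\ell$ of $(\log R)^{1-\tau}/(k+2)$. We reach a radius $r_*\ge1$. Since $\eta_R\le1$, hypothesis \eqref{hyp-curv} gives
$$
\K(r_*)\le2^{-\ell}\exp\big((\log R)^\gamma\big)+C(\log R)^{-\tau(1-\delta)}.
$$
As $1-\tau>\gamma$, the right-hand side tends to zero as $R\to\infty$.

On the other hand, two graphs with opposite signs cannot both meet $B_{\rho_0}$. Therefore $N_{r_*}\le1$ in $B_{\rho_0}$, and \eqref{weight} yields
$$
\int_{B_{\rho_0}}\J^2\,dx\le C\K(r_*).
$$
Letting $R\to\infty$ along the sequence, we conclude that $\J=0$ in $B_{\rho_0}$.
\end{proof}

\medskip

\appendix

\centerline{\textsc{\large Appendices}}

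\section{A logarithmic estimate in discs}

The following form of the inequality of Brezis and Gallouet~\cite{BG} was used in Lemma~\ref{lem:most}. It is the source of the factor $\log R$ in Proposition~\ref{prop:energy}.

\begin{lemma}\label{lem:BG}
Let $K\ge1$ and $R\ge3$. Let $g$ be a $C^1$ map defined on a planar disc $U$ of radius at most $KR$, with $|Dg|\le KR$ and with oscillation at least $1/K$.

Then, $\int_U|Dg|^2\ge c/\log R$ for some $c>0$ depending only on $K$.
\end{lemma}

\begin{proof}
Let $\bar g$ be the average of $g$. By the potential estimate for convex sets \cite[Lemma~7.16]{GT}, for all $v\in U$ and $s\in(0,1)$,
$$
|g(v)-\bar g|\le C\int_U\frac{|Dg(v')|}{|v-v'|}\,dv'\le CKRs+C\Big(\log\frac{2KR}s\Big)^{1/2}\|Dg\|_{L^2(U)},
$$
with $C$ absolute. Here we have split the integral at $|v-v'|=s$. The supremum of the left-hand side is at least $1/(2K)$, and it suffices to take $s=1/(4CK^2R)$.
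\end{proof}

\section{Curves close to two great circles}

This lemma was used in Step~3 of the proof of Theorem~\ref{thm:tilt}.

\begin{lemma}\label{lem:circles}
Let $\sigma,\tilde\sigma:[0,4\pi]\to S^2$ be continuous curves that stay within $\ep>0$ of unit speed parametrizations of the great circles orthogonal to $\mathbf n$ and $\tilde{\mathbf n}$, respectively. If $|\mathbf n\times\tilde{\mathbf n}|\ge C\ep$ for a large absolute constant $C$, then the two curves meet.
\end{lemma}

\begin{proof}
Let $p$ be a common point of the circles, attained by the parametrizations at times $t_0$ and $\tilde t_0$ in $[\pi,3\pi]$. Let $\mathcal P(x)=x/(x\cdot p)-p$ be the central projection onto $p^\perp$. For $|t|\le\pi/4$, it sends the points of the circles with parameters $t_0+t$ and $\tilde t_0+t$ to $(\tan t)\,v$ and $(\tan t)\,\tilde v$. Here $v$ and $\tilde v$ are unit vectors with $|v\times\tilde v|=|\mathbf n\times\tilde{\mathbf n}|$. Hence, in the basis $(v,-\tilde v)$, the map
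$$
(t,\tilde t)\mapsto\mathcal P\big(\sigma(t_0+t)\big)-\mathcal P\big(\tilde\sigma(\tilde t_0+\tilde t)\big)
$$
has coordinates $(\tan t,\tan\tilde t)+O(\ep/|\mathbf n\times\tilde{\mathbf n}|)$ on the square $[-\pi/4,\pi/4]^2$. If $C$ is large, the error is smaller than $1$, and the map has a zero by the Poincar\'e--Miranda theorem.
\end{proof}

\end{document}
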